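\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of a Liouville-type theorem]
{A short proof of a Liouville-type theorem for the parabolic Gross-Pitaevskii and related systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Phan and Souplet that the system
$$\partial_tu_i-\Delta u_i=\sum_{j=1}^m\beta_{ij}u_i^ru_j^{r+1},\qquad i=1,\dots,m,$$
has no nontrivial nonnegative solution in $\R^N\times\R$ when $1<2r+1<N(N+2)/(N-1)^2$. Here $(\beta_{ij})$ is symmetric, with nonnegative entries and positive diagonal. The proof uses only integration by parts and Young's inequality. It needs no maximum principle, no regularity theory, no reduction to bounded solutions and no elliptic Liouville theorem. As a complement, we show that one of its two lemmas can be exchanged for a short compactness argument, which covers all Sobolev subcritical exponents and gives universal singularity estimates directly.
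\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with nonnegative solutions $U=(u_1,\dots,u_m)$ of
\begin{equation}\label{sys}
\partial_tu_i-\Delta u_i=f_i(U):=\sum_{j=1}^m\beta_{ij}u_i^ru_j^{r+1},\qquad i=1,\dots,m,
\end{equation}
in $\R^N\times\R$ or in an open subset of it. Throughout, $r>0$, $m\ge1$, and the matrix $B=(\beta_{ij})$ satisfies
\begin{equation}\label{hyp}
\beta_{ij}=\beta_{ji}\ge0,\qquad \beta_{ii}>0\qquad\text{for all }i,j.
\end{equation}
Solutions are classical, that is, of class $C^{2,1}$. The nonlinearity $F=(f_1,\dots,f_m)$ is homogeneous of degree
$$p:=2r+1.$$

For $r=1$, \eqref{sys} is the parabolic version of the Gross-Pitaevskii system of nonlinear optics and Bose-Einstein condensation; see \cite{PS16} for this background. Nonexistence of entire solutions is of interest because it leads to universal bounds and blow-up rates for initial and boundary value problems \cite{PQS07}.

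Two exponents occur in this question:
$$p_B(N):=\frac{N(N+2)}{(N-1)^2}\ \le\ p_S:=\frac{N+2}{(N-2)_+},$$
where a zero denominator means $\infty$. For $p<p_S$, nontrivial stationary solutions were excluded by Gidas and Spruck \cite{GS81} when $m=1$, and by Reichel and Zou \cite{RZ00} for cooperative systems. They exist when $p\ge p_S$. Bidaut-V\'eron \cite{BV98} carried the integral method of \cite{GS81} over to the scalar parabolic equation, for $p<p_B(N)$. For system \eqref{sys}, the following proofs are available.

\begin{itemize}
\item Phan and Souplet \cite{PS16} treated $p<p_B(N)$, which includes $r=1$, $N=3$. They first prove integral estimates for positive solutions, in the manner of \cite{BV98}. The maximum principle then extends the conclusion to bounded nonnegative solutions, and the doubling and compactness method of \cite{PQS07} removes the boundedness.

\item For homogeneous gradient systems, Quittner deduced the parabolic Liouville property from the elliptic one, first for $p<N/(N-2)_+$ \cite{Qui16} and then for $p<p_S$ \cite{Qui21,Qui22}. The full range is reached by a bootstrap of energy estimates in similarity variables.

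\item Guo, Wang and Yuan \cite{GWY26} obtained the range $p<p_S$ for $N\ge3$, also with H\'enon weights. They use resolvent estimates, an interval comparison and localized Pohozaev identities.
\end{itemize}

We also mention the work of Guo, Ouyang and Xie \cite{GOX26} on the scalar equation $(\partial_t-\Delta)^su=u^p$. There Quittner's bootstrap gives way to a simpler argument, based on the elliptic theorem, compactness, a covering and an iteration.

Our purpose is to prove the theorem of \cite{PS16} by a short direct calculation, which applies at once to every nonnegative solution and quotes no other result.

\section{Liouville type results}

Write $Q_R=\{|x|<R\}\times(-R^2,R^2)$. The letter $C$ denotes positive constants depending only on $N$, $r$ and $B$. The following statement contains \cite[Theorem~2.1]{PS16}.

\begin{theorem}\label{th1}
Assume \eqref{hyp} and $1<p=2r+1<p_B(N)$. Then \eqref{sys} has no nontrivial nonnegative classical solution in $\R^N\times\R$. More precisely, every nonnegative classical solution in $Q_{2R}$ satisfies
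\begin{equation}\label{local}
\iint_{Q_R}|U|^{2p}\,dx\,dt\le CR^{N+2-\frac{4p}{p-1}}.
\end{equation}
\end{theorem}

\begin{remark}
(a) The proof separates space from time. Its main step, Lemma~\ref{static}, involves no equation: it bounds an \emph{arbitrary} positive function $V$ in terms of its defect $\Delta V+F(V)$. We may therefore apply it to $V=U+\eps(1,\dots,1)$, which is positive although it is not a solution. The defect tends to $U_t$ as $\eps\to0$, and $U_t$ is controlled by the local energy inequality.

(b) This shift removes the positivity and boundedness reductions of \cite{PS16}, together with the maximum principle, the doubling lemma, the parabolic compactness and the scalar theorem on which they rest. It also avoids the inequality $f_i(U)\le C(\|U\|_\infty)u_i$, used there for vanishing components, which in general requires $r\ge1$. In addition, all error terms are bounded by powers of a single quantity, so the interpolation estimates that \cite{PS16} takes from \cite[Proposition~21.5]{QS07} reduce to one use of Young's inequality.

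(c) Lemma~\ref{static} comes from one multiplier,
$$Lv:=\Delta v+p\,\frac{|\nabla v|^2}{v}=\frac{\Delta(v^{p+1})}{(p+1)v^p}.$$
It corresponds to letting each $v_i^{p+1}$ evolve by the heat equation. This flow increases the potential energy, whose density is concave in the variables $v_i^{p+1}$, and it decreases the Dirichlet integral if $p<p_B(N)$. The flow is that of Bakry and \'Emery \cite{BE85}, and $p_B(N)+1$ is their exponent $(2N^2+1)/(N-1)^2$; see \cite{DEL17}. The underlying algebra is not new. Step~1 of the lemma is a form of the symmetrization in \cite{PS16}, and Step~2 is the Bochner computation of \cite{GS81,BV98}, cf.\ \cite[Lemma~8.9]{QS07}. The energy inequality is also used in \cite{BV98,PS16}.
\end{remark}

If standard regularity theory and the maximum principle are allowed, Lemma~\ref{static} can be replaced by an argument valid in the optimal range.

\begin{theorem}\label{th2}
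Assume \eqref{hyp} and $1<p=2r+1<p_S$. Then every nonnegative classical solution of \eqref{sys} in $Q_{2R}$ satisfies
$$|U(0,0)|\le CR^{-2/(p-1)}.$$
In particular, \eqref{sys} has no nontrivial nonnegative classical solution in $\R^N\times\R$.
\end{theorem}

\begin{remark}
For this range we again claim only a shorter proof; see \cite{Qui21,Qui22,GWY26}. Lemma~\ref{diss} is a variant of \cite[Lemma~6]{Qui21}, and the plan of playing such a lemma against the local energy inequality appears in \cite{GOX26}. What we add is the pointwise bound \eqref{potential} of the energy density by a potential of $|U_t|^2$. It replaces the covering, the integration over levels and the iteration of \cite{GOX26}, and it needs no preliminary treatment of bounded entire solutions.
\end{remark}

Section~3 records an application. Section~4 contains the whole proof of Theorem~\ref{th1} and is independent of the other sections. Theorem~\ref{th2} is proved in Section~5, and the elliptic result needed there is proved in the Appendix.

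\section{Application of the Liouville-type results}

Since Theorem~\ref{th2} is local, the singularity estimate of \cite[Proposition~3.1]{PS16} follows from it with no further blow-up argument.

\begin{proposition}
Assume \eqref{hyp} and $1<p<p_S$. Let $\Omega$ be a domain of $\R^N$ and let $U$ be a nonnegative classical solution of \eqref{sys} in $\Omega\times(0,T)$. Then, in $\Omega\times(0,T)$,
$$|U(x,t)|\le C\Bigl(t^{-\frac1{p-1}}+(T-t)^{-\frac1{p-1}}+\operatorname{dist}(x,\partial\Omega)^{-\frac2{p-1}}\Bigr),$$
where the last term is omitted if $\Omega=\R^N$.
\end{proposition}

\begin{proof}
Move $(x,t)$ to the origin and apply Theorem~\ref{th2} with
$2R=\min\{\sqrt t,\sqrt{T-t},\operatorname{dist}(x,\partial\Omega)\}$.
\end{proof}

\section{Proof of Theorem~\ref{th1}}

We write $\int$ for $\iint_{Q_2}dx\,dt$ and set
$$k:=\frac{4p}{p-1}>4.$$
Note that $k>N+2$ if and only if $p<p_S$. Fix $\zeta\in C_c^\infty(Q_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q_1$. Then $\varphi:=\zeta^k$ satisfies
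\begin{equation}\label{cut}
|\nabla\varphi|\le C\zeta^{k-1},\qquad |\Delta\varphi|+|\varphi_t|\le C\zeta^{k-2}.
\end{equation}

\begin{lemma}\label{static}
Let $p<p_B(N)$ and let $V=(v_i)\in C^{2,1}(Q_2)$ be any function with positive components. Put
$$s_i=\frac{|\nabla v_i|^2}{v_i},\qquad P=\sum_i\bigl(|\Delta v_i|+s_i+f_i(V)\bigr),\qquad g=\Delta V+F(V).$$
Then
$$\int\varphi P^2\le C\int\varphi|g|^2+C\int\zeta^{k-2}|\nabla V|^2.$$
\end{lemma}

\begin{proof}
We multiply $g_i=f_i(V)+\Delta v_i$ by $Lv_i=\Delta v_i+ps_i$ and examine the two terms in turn. To keep track of the cut-off, write $X\simeq Y$ when
$$\Bigl|\int\varphi(X-Y)\Bigr|\le C\mathcal R,\qquad\text{where }\ \mathcal R:=\int\bigl(|\nabla\varphi|\,P\,|\nabla V|+|\Delta\varphi|\,|\nabla V|^2\bigr).$$
In particular, $\operatorname{div}(h\nabla v_i)\simeq0$ if $h$ is $C^1$ in $x$ and $|h|\le P$.

\smallskip
{\bf Step 1.} {\it The reaction term.}
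Let $f_i=f_i(V)$, $a_i=\nabla v_i/v_i$ and $b_{ij}=\beta_{ij}(v_iv_j)^{r+1}=b_{ji}\ge0$. Then
$$f_is_i=\sum_jb_{ij}|a_i|^2,\qquad \nabla f_i\cdot\nabla v_i=\sum_jb_{ij}\bigl(ra_i+(r+1)a_j\bigr)\cdot a_i.$$
Since $f_i\Delta v_i\simeq-\nabla f_i\cdot\nabla v_i$ and $p-r=r+1$, we get
\begin{equation}\label{reaction}
\sum_if_i\,Lv_i\simeq(r+1)\sum_{i,j}b_{ij}(a_i-a_j)\cdot a_i=\frac{r+1}2\sum_{i,j}b_{ij}|a_i-a_j|^2\ge0.
\end{equation}

\smallskip
{\bf Step 2.} {\it The diffusion term.}
Fix $i$ and drop the index. Let $A=D^2v$ and $S=\nabla v\otimes\nabla v/v$, so that $\operatorname{tr}S=|S|=s$ in the Euclidean matrix norm. We have
\begin{gather*}
\int\varphi\bigl(|A|^2-(\Delta v)^2\bigr)=\int\Bigl(\Delta v\,\nabla\varphi\cdot\nabla v+\tfrac12\Delta\varphi\,|\nabla v|^2\Bigr),\\
\operatorname{div}(s\nabla v)=s\Delta v+2A:S-s^2.
\end{gather*}
The first identity is the integrated form of $\frac12\Delta|\nabla v|^2=|A|^2+\nabla v\cdot\nabla\Delta v$, and it extends from smooth $v$ by mollification. Thus $|A|^2\simeq(\Delta v)^2$ and $2A:S\simeq s^2-s\Delta v$. For fixed $\theta>0$, the trace inequality now gives
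\begin{align*}
0\le H&:=N|A-\theta S|^2-(\Delta v-\theta s)^2\\
&\simeq(N-1)(\Delta v)^2+(N+2)\theta\,s\Delta v-\theta\bigl(N-(N-1)\theta\bigr)s^2.
\end{align*}
Equivalently,
\begin{equation}\label{diffusion}
\Delta v\,Lv\simeq\frac{p\,H}{(N+2)\theta}+\Bigl(1-\frac{p(N-1)}{(N+2)\theta}\Bigr)(\Delta v)^2+\frac{p\bigl(N-(N-1)\theta\bigr)}{N+2}\,s^2.
\end{equation}
Since $p(N-1)^2<N(N+2)$, we can fix $\theta>0$ with $p(N-1)<(N+2)\theta$ and $(N-1)\theta<N$. The last two coefficients in \eqref{diffusion} are then positive.

\smallskip
{\bf Step 3.} {\it Conclusion.}
Sum \eqref{diffusion} over $i$ and add \eqref{reaction}. As $|Lv_i|\le pP$, this yields
$$\int\varphi\sum_i\bigl((\Delta v_i)^2+s_i^2\bigr)\le C\int\varphi|g|P+C\mathcal R.$$
Using $f_i=g_i-\Delta v_i$ and \eqref{cut}, we deduce
$$\int\varphi P^2\le C\int\zeta^k\bigl(|g|^2+|g|P\bigr)+C\int\bigl(\zeta^{k-1}P|\nabla V|+\zeta^{k-2}|\nabla V|^2\bigr).$$
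Young's inequality absorbs the two terms that contain $P$.
\end{proof}

\begin{lemma}\label{energy}
For any $p>1$, every nonnegative solution of \eqref{sys} in $Q_2$ satisfies
$$\int\varphi|U_t|^2\le C\int\zeta^{k-2}\bigl(|\nabla U|^2+|U|^{p+1}\bigr).$$
\end{lemma}

\begin{proof}
By the symmetry of $B$, we have $F=\nabla G$ with $G(U)=\frac1{p+1}\sum_{i,j}\beta_{ij}(u_iu_j)^{r+1}$, a $C^1$ function on $[0,\infty)^m$. Multiplying \eqref{sys} by $\varphi\,\partial_tu_i$ and summing gives
$$\int\varphi|U_t|^2=\int\varphi_t\Bigl(\tfrac12|\nabla U|^2-G(U)\Bigr)-\sum_i\int\partial_tu_i\,\nabla\varphi\cdot\nabla u_i.$$
(The integration by parts of $\varphi\,U_t\cdot\Delta U$ extends to $C^{2,1}$ functions by mollification.) By \eqref{cut}, the last term is at most $\frac12\int\varphi|U_t|^2+C\int\zeta^{k-2}|\nabla U|^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
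Let $U\ge0$ solve \eqref{sys} in $Q_2$. Apply Lemma~\ref{static} to $V=U+\eps(1,\dots,1)$ with $\eps>0$. Here
$$g=U_t+F(V)-F(U)\to U_t\quad\text{uniformly on $\operatorname{supp}\zeta$, as $\eps\to0$.}$$
Since $\beta_{ii}v_i^p\le f_i(V)\le P$ and $|\nabla v_i|^2=v_is_i$, we also have
$$|U|^p\le CP,\qquad |\nabla U|^2+|U|^{p+1}\le CP^{1+1/p}=C(P^2)^{1-2/k}.$$
Lemmas~\ref{static} and \ref{energy} and Young's inequality therefore give, as $\eps\to0$,
$$\int\varphi P^2\le C\int(\varphi P^2)^{1-2/k}+o(1)\le\frac12\int\varphi P^2+C+o(1).$$
These integrals are finite for each $\eps>0$. Hence $\iint_{Q_1}|U|^{2p}\le C+o(1)$, and letting $\eps\to0$ proves \eqref{local} for $R=1$.

For general $R$, apply this to the solution $R^{2/(p-1)}U(Rx,R^2t)$. Finally, $p<p_B(N)\le p_S$ implies $k>N+2$. If $U$ is an entire solution, letting $R\to\infty$ in \eqref{local} thus gives $U\equiv0$.
\end{proof}

\section{Proof of Theorem~\ref{th2}}

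We keep the notation of Section~4 and assume $p<p_S$, so that $k>N+2$. Let $Q(z,\sigma)$ be the open ball of center $z$ and radius $\sigma$ for the metric $d((x,t),(x',t'))=\max\{|x-x'|,|t-t'|^{1/2}\}$. Put
$$M=M_U:=|U|^{\frac{p-1}2}+|\nabla U|^{\frac{p-1}{p+1}},\qquad\text{so that}\quad|\nabla U|^2+|U|^{p+1}\le2M^{k-2}.$$
The rescaling $U\mapsto\sigma^{2/(p-1)}U(x_0+\sigma x,t_0+\sigma^2t)$ preserves \eqref{sys}. It multiplies $M$ by $\sigma$, and it multiplies the integral of $|U_t|^2$ over corresponding sets by $\sigma^{k-N-2}$.

We use two standard interior estimates. If $|v|+|v_t-\Delta v|\le1$ in $Q_2$, then $v$ and $\nabla v$ are bounded in a H\"older norm on $Q_1$ by a constant depending only on $N$ \cite[Chapters II and IV]{LSU68}. A continuous function whose distributional Laplacian is locally H\"older continuous is of class $C^2$ \cite[Chapter~4]{GT01}.

\begin{lemma}\label{diss}
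There is $K=K(N,r,B)\ge1$ with the following property. If $M(z)>0$ and $U\ge0$ solves \eqref{sys} near the closure of $Q(z,K/M(z))$, then
$$M(z)^{k-N-2}\le K\iint_{Q(z,K/M(z))}|U_t|^2.$$
\end{lemma}

\begin{proof}
Suppose that every integer $K=n$ fails. After rescaling, we have solutions $U_n$ near $\overline{Q_n}$ such that $M_n:=M_{U_n}$ satisfies $M_n(0)=1$, and $\iint_{Q_n}|\partial_tU_n|^2<1/n$.

Let $z_n$ maximize $(n-d(z,0))M_n(z)$ over $\overline{Q_n}$. Put $\delta_n=n-d(z_n,0)$ and $\mu_n=M_n(z_n)$. Then $\delta_n\mu_n\ge n$, hence $\mu_n\ge1$, and $M_n\le2\mu_n$ in $Q(z_n,\delta_n/2)\subset Q_n$. Rescaling about $z_n$ with $\sigma=1/\mu_n$ gives solutions $W_n$ in $Q_{n/2}$ with
$$M_{W_n}(0)=1,\qquad M_{W_n}\le2,\qquad\iint_{Q_{n/2}}|\partial_tW_n|^2\le\frac{\mu_n^{N+2-k}}n\le\frac1n.$$
Along a subsequence, $W_n$ and $\nabla W_n$ converge locally uniformly. The limit $W\ge0$ is independent of $t$, satisfies $M_W(0)=1$, and solves $-\Delta W=F(W)$ in $\R^N$ in the sense of distributions. Since $F(W)$ is locally H\"older continuous, $W$ is $C^2$. This contradicts Proposition~\ref{elliptic}.
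\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
By scaling, it suffices to show that $M(0)\le C$ for a solution in $Q_2$. Extended by zero, $\zeta$ has a finite Lipschitz constant $\ell$ for the metric $d$. Let $0<\eps\le1/(2\ell)$. We claim that, for all $z\in Q_2$,
\begin{equation}\label{potential}
(\zeta M)^{k-2}(z)\le\Bigl(\frac K\eps\Bigr)^{k-2}+C\int_{\{y:\ d(y,z)<2\eps\zeta(y)\}}\frac{\zeta(y)^{k-2}|U_t(y)|^2}{d(y,z)^N}\,dy,
\end{equation}
with $C$ independent of $\eps$.

Indeed, we may assume that $(\zeta M)(z)>K/\eps$, so that $\sigma:=K/M(z)<\eps\zeta(z)$. On the closure of $Q(z,\sigma)$ we have $\zeta\ge\zeta(z)/2>0$, so this closure lies in $Q_2$. Moreover, every $y\in Q(z,\sigma)$ satisfies
$$d(y,z)<2\eps\zeta(y),\qquad M(z)\le K/d(y,z).$$
Multiplying the inequality of Lemma~\ref{diss} by $\zeta(z)^{k-2}M(z)^N$ proves \eqref{potential}.

Since $Q(y,\rho)$ has measure $c_N\rho^{N+2}$, the integral of $d(y,\cdot)^{-N}$ over it equals $C\rho^2$. We integrate \eqref{potential} in $z$ and use Lemma~\ref{energy} and Fubini's theorem:
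$$\int\varphi|U_t|^2\le C\int(\zeta M)^{k-2}\le C\eps^{2-k}+C\eps^2\int\varphi|U_t|^2.$$
Fixing $\eps$ small gives $\iint_{Q_1}|U_t|^2\le C$. Now either $M(0)\le K$, or Lemma~\ref{diss} yields $M(0)^{k-N-2}\le KC$. In both cases $M(0)\le C$. The last assertion of the theorem follows by translating and letting $R\to\infty$.
\end{proof}

\section{Appendix}

The following result, which is used only in Section~5, is due to Reichel and Zou \cite{RZ00}. We include a proof by moving spheres, arranged as in Li and Zhang \cite{LZ03}.

\begin{proposition}\label{elliptic}
Assume \eqref{hyp} and $1<p<p_S$. If $U\in C^2(\R^N)$ is nonnegative and $-\Delta U=F(U)$, then $U\equiv0$.
\end{proposition}

\begin{proof}
Each $u_i$ is superharmonic, hence positive or identically zero. Suppose that $U\not\equiv0$ and delete the zero components. Then $u_i>0$ and $-\Delta u_i>0$ for all $i$. We obtain a contradiction by showing that $u_i$ is constant. For $N\le2$ this holds for every positive superharmonic function, so let $N\ge3$. By the minimum principle,
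\begin{equation}\label{lower}
w>0,\ \Delta w\le0\ \text{ in }\{|x|\ge\rho\}\quad\Longrightarrow\quad w\ge c|x|^{2-N}\ \text{ there, for some }c>0.
\end{equation}

For $\lambda>0$ and $x\neq0$, put $u_i^\lambda(x)=(\lambda/|x|)^{N-2}u_i(\lambda^2x/|x|^2)$ and $w_i^\lambda=u_i-u_i^\lambda$. Then $w_i^\lambda=0$ on $\{|x|=\lambda\}$, and
\begin{equation}\label{kelvin}
-\Delta w_i^\lambda=f_i(U)-(\lambda/|x|)^\gamma f_i(U^\lambda),\qquad\gamma:=N+2-p(N-2)>0.
\end{equation}
Let $\Lambda$ be the set of $\lambda>0$ such that $w_i^\lambda\ge0$ in $\{|x|\ge\lambda\}$ for all $i$. It is closed in $(0,\infty)$.

\smallskip
{\bf Step 1.} {\it $\Lambda$ is nonempty.}
Choose $\rho>0$ such that each $|x|^{(N-2)/2}u_i(x)$ increases along rays in $\{|x|\le\rho\}$. Then $w_i^\lambda\ge0$ for $\lambda\le|x|\le\rho$. For $|x|\ge\rho\ge\lambda$, we have $u_i^\lambda(x)\le\lambda^{N-2}|x|^{2-N}\max_{|y|\le\rho}u_i(y)$. By \eqref{lower}, this is at most $u_i(x)$ if $\lambda$ is small.

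\smallskip
{\bf Step 2.} {\it $\Lambda$ is open.}
Let $\lambda\in\Lambda$. Since $f_i$ is nondecreasing in each variable, \eqref{kelvin} gives $-\Delta w_i^\lambda>0$ for $|x|>\lambda$. Hence $w_i^\lambda>0$ there and, by Hopf's lemma,
\begin{equation}\label{hopf}
0<x\cdot\nabla w_i^\lambda=2x\cdot\nabla u_i+(N-2)u_i\qquad\text{on }\{|x|=\lambda\}.
\end{equation}
By continuity, there is $\delta\in(0,\lambda/2)$ such that $x\cdot\nabla w_i^\mu>0$ whenever $\mu$ and $|x|$ lie in $[\lambda-\delta,\lambda+\delta]$. For such $\mu$, it follows that $w_i^\mu\ge0$ in $\{\mu\le|x|\le\lambda+\delta\}$. In $\{|x|\ge\lambda+\delta\}$, we have $w_i^\lambda\ge c|x|^{2-N}$ by \eqref{lower}, while $|x|^{N-2}(u_i^\mu-u_i^\lambda)\to0$ uniformly as $\mu\to\lambda$. Thus $\mu\in\Lambda$ for all $\mu$ close to $\lambda$.

\smallskip
{\bf Step 3.} {\it Conclusion.}
We have shown that $\Lambda=(0,\infty)$, so \eqref{hopf} holds for every $\lambda$. Applying this to all translates of $U$, we get
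$$2(x-b)\cdot\nabla u_i(x)+(N-2)u_i(x)>0\qquad\text{for all }x,b\in\R^N.$$
Since $b$ is arbitrary, $\nabla u_i\equiv0$.
\end{proof}

\end{document}
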